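\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bw}{\bar w}
\newcommand{\vp}{\mathbf p}
\newcommand{\vw}{\mathbf w}
\newcommand{\vG}{\mathbf G}
\newcommand{\vM}{\mathbf M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fC}{\mathfrak C}
\newcommand{\tO}{\widetilde O}
\newcommand{\dG}{d_{\mathrm{GHP}}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\diam}{diam}
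\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\aut}{aut}

\begin{document}
\title[Rate of convergence for critical random graphs]{The optimal rate of convergence to the continuum limit of critical inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhamidi, Sen and Wang showed that the components of the critical rank-one random graph converge to the continuum Erd\H os--R\'enyi graph in the $\ell^4$ Gromov--Hausdorff--Prokhorov metric, when the weights have roughly $48$ moments. We prove a quantitative theorem which needs only three. For every $q>3$, the Wasserstein distance to the continuum graph in the $\ell^q$ metric is at most $C\|\vw\|_q/\|\vw\|_3$, where $\vw$ is the vector of weights. The bound is sharp up to a constant when the $q$-th empirical moment is bounded, and up to a logarithmic factor in general. For the Erd\H os--R\'enyi graph the distance is of exact order $n^{1/q-1/3}$, which is $n^{-1/12}$ in the $\ell^4$ metric. One ingredient is a coupling of $\vp$-trees, and of connected rank-one graphs, with their continuum counterparts, whose error is the largest weight up to logarithmic factors.
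\end{abstract}
\maketitle

\section{Introduction}

The components of many critical random graphs are close, as measured metric spaces, to one universal family of random fractals. We ask how close, for the following model.

\smallskip
\noindent\textbf{Rank-one model:} Let $\vw=(w_i)_{i\in[n]}$ be positive weights with sum $l_n$, and let $\lambda\in\mathbb R$. In the graph $\cG_n^{\rm nr}(\vw,\lambda)$ each edge $\{i,j\}$ is present, independently, with probability
\[
1-\exp\big(-(1+\lambda n^{-1/3})w_iw_j/l_n\big).
\]
Equal weights give the Erd\H os--R\'enyi graph. Write $\sigma_k(n)=n^{-1}\sum_iw_i^k$ and $w_{\max}=\max_iw_i$.

\subsection{The critical window}
The model is critical when $\sigma_2(n)\approx\sigma_1(n)$. Under a third moment condition the component sizes have the limit found by Aldous \cite{Al}; see \cite{BHL}. Addario-Berry, Broutin and Goldschmidt \cite{ABG} obtained the metric limit of the Erd\H os--R\'enyi graph, and measures were added in \cite{ABGM}.

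Bhamidi, Sen and Wang \cite[Theorem 3.3]{BSW} extended this to the rank-one model. They assume that, for positive constants $\sigma_1=\sigma_2$ and $\sigma_3$,
\begin{equation}\label{eq:mom}
\sigma_k(n)=\sigma_k+o(n^{-1/3})\quad(k=1,2),\qquad \sigma_3(n)\to\sigma_3,
\end{equation}
and that the smallest weight decays at most polynomially. They obtain convergence in the product topology if $w_{\max}=o(n^{1/6-\eta})$ for some $\eta>0$. In the $\ell^4$ metric, which controls all components at once, they need $w_{\max}=o(n^{1/48-\eta})$. Broutin, Duquesne and Wang \cite{BDW1,BDW2} later proved convergence in the product topology under a third moment condition. Their theorem also covers heavy-tailed regimes, first treated in \cite{BHS}. Blanc-Renaudie \cite{BR} proved general limit theorems for a single component with given degrees and surplus.

\subsection{Motivation and outline}
These results are qualitative. We know of no published rate for the metric limit, even for the Erd\H os--R\'enyi graph. We determine the rate in the $\ell^q$ metric for every $q\in(3,\infty)$; for $q\le3$ the limit does not belong to $\ell^q$. Our bound tends to zero as soon as $w_{\max}=o(n^{1/3})$, so it also removes the extra assumptions from the $\ell^4$ theorem of \cite{BSW}.

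\smallskip
\noindent\textbf{Organization of the paper:} Section \ref{s:not} fixes notation, Section \ref{s:res} states the results, and Section \ref{s:lim} describes the limit. Section \ref{s:disc} is a short discussion. The proofs begin in Section \ref{s:pre}.

\section{Notation and preliminaries}\label{s:not}

\subsection{Conventions}
The letters $C,c$ denote positive constants which may change from line to line. They may depend on the fixed parameters $q$ and $K$ below, and on exponents $R,\kappa$ when these are present. For a random variable, $\|\cdot\|_R$ is the $L^R$ norm. The centred normal density with standard deviation $b$ is $\varphi_b$. For the inequalities of Bernstein, Hoeffding, Rosenthal and Talagrand we refer to \cite{BLM}.

\subsection{Distances between measured metric spaces}
As in \cite{ABGM,BSW}, for compact metric spaces with finite measures $\mu,\mu'$ put
\[
\dG(X,X')=\inf\max\big\{\tfrac12\operatorname{dis}(\mathcal R),\ \|\mu-\pi_1\|+\|\mu'-\pi_2\|,\ \pi(\mathcal R^c)\big\}.
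\]
The infimum is over correspondences $\mathcal R$, with distortion $\operatorname{dis}(\mathcal R)$, and measures $\pi$ on $X\times X'$, with marginals $\pi_1,\pi_2$. The operator $\scl(x,y)$ multiplies distances by $x$ and masses by $y$. It is $\max(x,y)$-Lipschitz, and
\begin{equation}\label{eq:scl}
\dG\big(\scl(x,y)X,\scl(x',y')X\big)\le|x-x'|\diam X+|y-y'|\mass X .
\end{equation}
For two sequences of spaces let $\dist_q$ be the $\ell^q$ norm of $(\dG(X_i,X_i'))_{i\ge1}$. For random sequences, $\cD_q$ is the infimum of $\E\dist_q$ over all couplings.

\section{Results}\label{s:res}

\subsection{The rate of convergence}
\begin{ass}\label{ass}
$\sigma_1(n)\ge1/K$, $\ \sigma_3(n)\le K$, $\ n^{1/3}|\sigma_2(n)-\sigma_1(n)|\le K$ and $|\lambda|\le K$.
\end{ass}
Define
\[
\bw_i=\frac{w_i}{\|\vw\|_3},\qquad \delta=(1+\lambda n^{-1/3})\frac{\|\vw\|_3^2}{l_n},\qquad \lambda_n=\sum_i\bw_i^2-\frac1\delta,\qquad \eps_q=\frac{\|\vw\|_q}{\|\vw\|_3},
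\]
where $\|\vw\|_q=(\sum_iw_i^q)^{1/q}$. The edge probabilities are $1-\exp(-\delta\bw_i\bw_j)$. For large $n$, Assumption \ref{ass} gives $\delta\asymp n^{-1/3}$ and $|\lambda_n|\le C$.

Let $\vG^n$ be the sequence of components, with edge length $\delta$ and mass $\delta\bw_i$ at vertex $i$. They are listed by decreasing number of vertices, with ties broken by any rule that depends only on the vertex sets. The list is completed by one-point spaces of mass zero. Let $\vM^{\rm er}(\lambda)$ be the limit of the Erd\H os--R\'enyi graph $G(n,n^{-1}+\lambda n^{-4/3})$, described in Section \ref{s:lim}.

\begin{thm}\label{t:main}
Let $3<q<\infty$. There is $C=C(q,K)$ such that the following hold under Assumption \ref{ass}, whenever $\eps_q\le1/C$ and $|\lambda'-\lambda_n|\le1/C$.
\begin{enumerate}[\upshape(i)]
\item $\cD_q\big(\vG^n,\vM^{\rm er}(\lambda')\big)\le C\big(\eps_q+|\lambda'-\lambda_n|^{1-1/q}\big)$.
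\item $\cD_q\big(\vG^n,\vM^{\rm er}(\lambda')\big)\ge C^{-1}\max\big\{n^{1/q-1/3},\ \eps_q\,(\log(1/\eps_q))^{-1-1/q}\big\}$.
\end{enumerate}
In particular, if $\sigma_q(n)$ is bounded, then $\cD_q(\vG^n,\vM^{\rm er}(\lambda_n))\asymp n^{1/q-1/3}$.
\end{thm}

Let $\vM^n(\lambda)$ be the same sequence in the normalization of \cite{BSW}, with edge length $n^{-1/3}$ and masses $n^{-2/3}w_i$.

\begin{cor}\label{c:conv}
Assume \eqref{eq:mom} and $w_{\max}=o(n^{1/3})$. For every $q>3$, in the distance $\cD_q$,
\[
\vM^n(\lambda)\longrightarrow\scl\big(\sigma_1\sigma_3^{-2/3},\sigma_1\sigma_3^{-1/3}\big)\,\vM^{\rm er}\big(\lambda\sigma_1\sigma_3^{-2/3}\big).
\]
Hence the largest diameter of a component, divided by $n^{1/3}$, converges in law, and so does its mean.
\end{cor}

For i.i.d.\ positive weights with $\E w_1=\E w_1^2$, the hypotheses hold almost surely if $\E w_1^3<\infty$, by the Marcinkiewicz--Zygmund strong law.

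\begin{cor}\label{c:er}
For $G(n,n^{-1}+\lambda n^{-4/3})$, with edge length $n^{-1/3}$ and vertex mass $n^{-2/3}$, the distance $\cD_q$ to $\vM^{\rm er}(\lambda)$ is of order $n^{1/q-1/3}$ for $3<q<\infty$. It equals $n^{-1/3+o(1)}$ for $q=\infty$.
\end{cor}

\subsection{Connected graphs and $\vp$-trees}
Let $\vp$ be a positive probability vector on a set $V$ of $k$ vertices, and let $a>0$. Let $\cG$ be the graph with edge probabilities $1-e^{-ap_up_v}$, conditioned to be connected, with its graph distance and the measure $\vp$. As $a\to0$ it becomes the $\vp$-tree. Put
\[
\sigma=\|\vp\|_2,\qquad\gamma=a\sigma,\qquad\theta=p_{\max}/\sigma,\qquad\beta=\gamma+\log(e/\theta).
\]
Define $\Phi=\Phi(\vp,a)$ by writing the probability of connectedness as
\begin{equation}\label{eq:Phi}
\Phi\cdot e^{-a/2}a^{k-1}\prod_vp_v .
\end{equation}
The space $\cG^\gamma$ and the function $\Psi$ are defined in the next section.

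\begin{thm}\label{t:con}
Suppose that $k\sigma^2\le K$. There are $C=C(K)$ and a coupling such that
\[
\pr\Big(\dG\big(\scl(\sigma,1)\cG,\ \cG^\gamma\big)>C\beta^C\theta\Big)\le C\gamma\beta^C\theta+e^{-\beta^2}.
\]
Moreover $|\Phi/\Psi(\gamma)-1|\le C\beta^C\theta$ whenever $C\beta^C\theta\le1$.
\end{thm}

\section{Description of limit objects}\label{s:lim}

\subsection{The continuum graph}
Let $\mathbf e$ be a standard Brownian excursion and $\Psi(\gamma)=\E\exp(\gamma\int_0^1\mathbf e)$. Tilt the law of $\mathbf e$ by $\exp(\gamma\int\mathbf e)$ and take the real tree coded by $2\mathbf e$. For each point $(t,y)$ of a Poisson process of rate $\gamma$ under the graph of $\mathbf e$, identify the point coded by $t$ with its ancestor at height $2y$. The result is $\cG^\gamma$.

Let $W(t)$ be a standard Brownian motion plus $\lambda t-t^2/2$. Let $Z_1\ge Z_2\ge\cdots$ be the lengths of its excursions above its running minimum. Applying the same construction to these excursions, with Poisson rate one, gives $\vM^{\rm er}(\lambda)=(M_i)_{i\ge1}$. Given $(Z_i)$, the $M_i$ are independent, and $M_i$ has the law of $\scl(Z_i^{1/2},Z_i)\,\cG^{\gamma}$ with $\gamma=Z_i^{3/2}$; see \cite{ABG} and \cite[Section 4]{BSW}.

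\subsection{The component masses}
Put $\tau'_a=-\lambda+\inf\{t:W(t)<-a\}$. This is a pure jump Markov process whose jumps are the $Z_i$. In state $t$, jumps of size $x$ occur with intensity
\begin{equation}\label{eq:pi}
\pi_t(x)=\frac{\omega(x)}x\,\varphi_{\sqrt x}\big(tx+x^2/2\big),\qquad\omega(x)=\Psi(x^{3/2})e^{-x^3/24}\asymp1+x^3 .
\end{equation}
This is Girsanov's formula applied to It\^o's excursion measure; see \cite[Section 5.2]{Al}, and \cite[Sections 3--4]{JS}, which includes the asymptotics of $\Psi$. Let $\pi_t^h$ be the restriction of $\pi_t$ to $[h^2,4h^2)$. Directly from \eqref{eq:pi}, uniformly for $t\ge-C$,
\begin{gather}
h\|\pi^h_t\|_1+\|\partial_t\pi^h_t\|_1\le C(1+h)^6,\qquad \pi_t(x)\le Cx^{-3/2}e^{-cx^3-xt_+^2/2},\label{eq:pi1}\\
\int x|\partial_t\pi_t(x)|\,dx\le C,\qquad\lim_{t\to\infty}t^2\int x|\partial_t\pi_t(x)|\,dx=1.\label{eq:pi2}
\end{gather}
By the first bound in \eqref{eq:pi2} and Gronwall's lemma, the intensity determines the law of $\tau'$.

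Let $\mathsf N(y)=\#\{i:\sqrt{Z_i}>y\}$. Let $\Gamma(y)$ be the $\ell^q$ norm of the lengths of the intervals into which the points $\sqrt{Z_i}$ cut $[0,y]$.

\begin{lem}\label{l:lim}
For bounded $\lambda$, $R\ge1$ and $0<\kappa\le1/4$:
\begin{enumerate}[\upshape(a)]
\item $\pr(\tau'_a\le(1-\kappa)\sqrt{2a})\le Ce^{-ca^{3/2}}$ and $\E\pi_{\tau'_a}(x)\le Cx^{-3/2}e^{-c(ax+x^3)}$;
\item $\|\#\{i:h^2\le Z_i<4h^2\}\|_R\le Ch^{-3}(1+h)^{-R}$;
\item $\|\Gamma(y)\|_R\le Cy^{4-3/q}$.
\end{enumerate}
\end{lem}
\begin{proof}
The event in (a) forces the Brownian part of $W$ below $C-\kappa a$ before time $C+\sqrt{2a}$. This gives the first bound. The second follows from \eqref{eq:pi1}, since $ax\le x^3+a^{3/2}$. Both hold from any starting state $t\ge-C$. Integrating in $a$ bounds the mean in (b) by $Ch^{-3}e^{-ch^6}$ from any such state, and the Markov property then bounds the factorial moments.

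For (c) we may assume $y\le1$, since $\Gamma(y)\le y$. Let $G(y)\le y$ be the distance from $y$ to the nearest $\sqrt{Z_i}$ below it. We have $\pr(\tau'_{1/y^2}>C/y)\le e^{-c/y^3}$. While $\tau'\le C/y$, jumps with square root in $[y-r,y]$ occur at rate at least $cr/y^2$, for $r\le y/2$. So $\pr(G(y)>r)\le e^{-cr/y^4}+e^{-c/y^3}$, and $\|G(y)\|_R\le Cy^4$ for every $R$. Finally $\Gamma(y)^q=q\int_0^yG(u)^{q-1}du$.
\end{proof}

\section{Discussion}\label{s:disc}
\begin{enumerate}[(a)]
\item \textbf{Connection to existing results.} The bound in Theorem \ref{t:main} has the form of Sakhanenko's strong approximation for sums of independent variables \cite{Sa}. From \cite{BSW} we take the plan of conditioning on the vertex sets of the components, and the description of a component by a tilted $\vp$-tree. In \cite{ABG,BSW} the metric is found by comparing the height process with the depth-first walk. For a tree with $k$ vertices their difference fluctuates on the scale $k^{1/4}$, which is too large for our purpose. We use instead a dyadic scheme in the spirit of Koml\'os, Major and Tusn\'ady \cite{KMT}. It is combined with the birthday construction of Camarri and Pitman \cite{CP}, and with the kernel decomposition used in \cite{JKLP,ABG2}.
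\item \textbf{The assumptions.} Assumption \ref{ass} says that the graph is in the critical window and that the third moment is bounded. Under it, $\eps_q\to0$ if and only if $w_{\max}=o(n^{1/3})$. Weights of order $n^{1/3}$ lead to the different limits of \cite{AL,BDW2}.
\item \textbf{What remains open.} We do not determine the logarithmic factor when $\sigma_q(n)$ is unbounded, nor the factor $n^{o(1)}$ for $q=\infty$.
\end{enumerate}

\section{Proof preliminaries and outline}\label{s:pre}

\subsection{Outline of proof}
Given their vertex sets, the components are independent connected rank-one graphs. Section \ref{s:con} couples each of them with a continuum graph. Section \ref{s:exp} bounds the sum of the resulting errors. Section \ref{s:mass} couples the component masses with $(Z_i)$, and Section \ref{s:fin} combines these steps. The lower bounds are proved in Section \ref{s:low}.

\subsection{Three tools}
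Let $\xi_i$ be independent real random variables, $x_i\ge0$, and $I$ an interval. Let $G$ be the supremum of $|\sum_ix_i(\ind\{\xi_i\in J\}-\pr(\xi_i\in J))|$ over intervals $J\subset I$. Then
\begin{equation}\label{eq:emp}
\|G\|_R\le C\Big(\sum_ix_i^2\,\pr(\xi_i\in I)\Big)^{1/2}+C\max_ix_i,\qquad\pr(G>y\|x\|_2)\le Ce^{-cy^2}.
\end{equation}
Indeed, after symmetrization and conditioning on the $\xi_i$, one has the range of a walk with independent steps $\pm x_i\ind\{\xi_i\in I\}$. This is sub-Gaussian, and Rosenthal's inequality bounds the moments of its variance.

\begin{lem}\label{l:llt}
Let $S$ be a sum of independent centred variables bounded by $\vt$, with variance $v\asymp1$. Suppose that $1\le\log(1/\vt)\le B\le B'$ and that $B'^3\vt$ is small. Then $f(x)=\E\varphi_{B\vt}(x-S)$ satisfies
\[
\|f-\varphi_{\sqrt v}\|_\infty\le C\vt,\qquad f(x)=\big(1+O(B'^3\vt)\big)\varphi_{\sqrt v}(x)\quad\text{for }|x|\le B'.
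\]
\end{lem}
\begin{proof}
For $|z|\le c/\vt$, Taylor expansion gives $|\E e^{izS}-e^{-vz^2/2}|\le C\vt|z|^3e^{-vz^2/4}$. The integral of $e^{-B^2\vt^2z^2/2}$ over the remaining $z$ is $O(\vt)$. As $B^2\vt^2\le\vt$, Fourier inversion gives the first bound.

Now tilt the law with density $f$ exponentially, with parameter $x/v$. The logarithm of the normalizing constant is $x^2/(2v)+O(B'^3\vt)$. The tilted law has the same form, with mean $x+O(B'^2\vt)$ and variance $v+O(B'\vt)$. The first bound, applied to it at $x$, gives the second.
\end{proof}

For a standard three-dimensional Brownian bridge $\mathbf b$ and a unit vector $e_1$, set
\begin{equation}\label{eq:X}
X^{N,L}(t)=\big|N(1-t)e_1+L\mathbf b(t)\big|-N,\qquad0\le t\le1.
\end{equation}
This is Brownian motion with variance $L^2$, conditioned to reach $-N$ for the first time at time $1$. Also $X^{0,1}$ has the law of $\mathbf e$.

\begin{lem}\label{l:iso}
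Let $P$ be the law of $X^{N,L}$. Let $X'$ have law $fP+\nu$, where $|f-1|\le\eta\le1/2$ and $\nu$ is a signed measure. There is a coupling with $\pr(\|X'-X^{N,L}\|_\infty>CL\eta)\le\|\nu\|$.
\end{lem}
\begin{proof}
For a closed set $A$, considering $A$ and its complement gives
\[
\pr(X'\in A)\le P(A)+\eta\min\{P(A),P(A^c)\}+\|\nu\|.
\]
The map \eqref{eq:X} is $L$-Lipschitz from the Cameron--Martin norm to the uniform norm. By the Gaussian isoperimetric inequality, the first two terms add up to at most the $P$-measure of the $CL\eta$-neighbourhood of $A$. Apply Strassen's theorem.
\end{proof}

\section{Rank-one graphs conditioned on being connected}\label{s:con}

We prove Theorem \ref{t:con}. Let $B=C_*\beta^2$, where $C_*$ is large. We write $\tO(x)$ for a quantity bounded in absolute value by $B^Cx$. An event is \emph{negligible} if its probability is at most $e^{-cB}$, and then its complement holds \emph{with overwhelming probability} (w.o.p.). A union of $B^C\theta^{-C}$ negligible events is negligible. We also use a large constant $C_0$. The exponents implied in Lemmas \ref{l:roots}--\ref{l:split} do not depend on it.

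\subsection{A priori bounds}
We use the following facts from \cite[Section 7]{BSW}, in particular Theorem 7.3 and Proposition 7.4 there.
\begin{itemize}
\item The graph $\cG$ has a spanning tree whose law is that of the ordered $\vp$-tree tilted by a function $\mathcal L$. One has $\Phi=e^{a\sigma^2/2}\E\mathcal L$ and $1\le\mathcal L\le\exp(ap_{\max}+2aG)$. Here $G$ is as in \eqref{eq:emp}, with $x_v=p_v$ and uniform $\xi_v$.
\item For uniform $\vp$, fixed $\gamma$ and $k\to\infty$, we have $\Phi\to\Psi(\gamma)$ and $\scl(\sigma,1)\cG\to\cG^\gamma$ in law.
\end{itemize}

\begin{lem}\label{l:diam}
For all $\vp$ and $a$, we have $1\le\Phi\le e^{C(\gamma+\gamma^2)}$ and $\pr(\diam\cG>x\sqrt k)\le Ce^{C\gamma^2-cx^2}$. The same tail bound holds for the $\vp$-tree, and for $\pr(\diam\cG^\gamma>x)$.
\end{lem}
\begin{proof}
The bound on $\Phi$, and the same bound on $\E\mathcal L^2$, follow from \eqref{eq:emp}. In a $\vp$-tree the numbers of children are multinomial$(k-1,\vp)$, and given these the tree is uniform. For $k\ge3$ each vertex has exactly one child with probability at most $1/2$. By the bounded differences inequality, there are at most $3k/4$ such vertices outside an event of probability $e^{-ck}$. For such degrees, \cite[Theorem 6]{AD} states that the height exceeds $x\sqrt k$ with probability at most $5e^{-cx^2}$. Only $x\le\sqrt k$ matters, so this proves the bound for $\vp$-trees. Cauchy--Schwarz transfers it to $\cG$, and it passes to the limit $\cG^\gamma$.
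\end{proof}

If $\theta>B^{-C_0}$, both spaces in Theorem \ref{t:con} have diameter at most $B=\tO(\theta)$ w.o.p., and there is nothing more to prove. So assume $\theta\le B^{-C_0}$.

\subsection{Pieces}
A \emph{piece} consists of a set $U\subset V$, \emph{slots} $1,\dots,N$, and a set $S\subset U$ of vertices \emph{fixed} in prescribed slots. The other $F=N-|S|$ slots are \emph{free}. A \emph{forest} of the piece fills the free slots with distinct vertices of $U\setminus S$, and spans $U$ by trees rooted at the $N$ slot vertices $v_1,\dots,v_N$. It is chosen with probability proportional to
\begin{equation}\label{eq:forest}
\prod_{i\text{ free}}p_{v_i}\prod_{v\in U}p_v^{\#\{\text{children of }v\}}.
\end{equation}
For a given root set $A$, the second product sums to $p(A)\,p(U)^{|U|-|A|-1}$, by Hurwitz's formula \cite{Pi}. We shall never reveal the vertices in the free slots. The fluctuations of their weights then enter only at second order.

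Put
\[
m=p(U),\qquad s=\sum_{v\in U}p_v^2,\qquad L=m/\sqrt s,\qquad\ell=N/L,\qquad\vt=p_{\max}/\sqrt s,
\]
where $p_{\max}$ is still the maximum over $V$. Then $\vt\ge\theta$ and $L\vt\ge1$. The piece is \emph{regular} if $|S|\le B^6$, $\ell\le2B$, and both $s/(\sigma^2m)$ and $|U|/(km)$ lie in $[1/2,2]$. In that case
\begin{equation}\label{eq:reg}
L\vt\le2\theta/\sigma,\qquad L^2\le|U|\le4KL^2 .
\end{equation}
It is \emph{active} if it is regular and $\vt\le B^{-C_0}$.

In the next three lemmas we rescale the weights on $U$ so that $m=1$. Then $s=L^{-2}$ and $p_v\le\vt/L$. Let $D_F$ be the probability that $F$ independent $\vp$-samples are distinct and avoid $S$. Let $\Q$ be their law given this event, and place them in the free slots. For a set $J$ of slots put $A_J=L\sum_{i\in J}p_{v_i}$. By Hurwitz's formula, the roots of the forest have the law $\Q$ tilted by $A_{[N]}$, and the total weight in \eqref{eq:forest} is
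\begin{equation}\label{eq:total}
D_F\,\E_\Q A_{[N]}/L=D_F-D_{F+1}.
\end{equation}

\begin{lem}\label{l:roots}
Suppose $\ell\le B^3$, $|S|\le B^7$ and $\vt\le B^{-C_0}$. Then $\E_\Q A_J=|J|/L+\tO(\vt)$ and $D_F=(1+\tO(\vt))e^{-\ell^2/2}$. For $x\ge1$,
\[
\Q\big(\big|A_J-|J|/L\big|>xB^{10}\sqrt\vt\big)\le e^{-xB^7}.
\]
\end{lem}
\begin{proof}
Let $i$ be free and let $T$ be the set of vertices in the other slots. Then $p(T)\le\ell\vt$ and
\[
\E_\Q[p_{v_i}\mid T]=\Big(s-\sum_{v\in T}p_v^2\Big)\Big/\big(1-p(T)\big).
\]
This is at most $(1+\tO(\vt))s$. Hence $\E_\Q p(T)=\tO(1/L)$ and $\E_\Q\sum_Tp_v^2=\tO(\vt)s$, which gives the matching lower bound. The fixed slots contribute $\tO(\vt)$. This proves the first claim, and \eqref{eq:total} then gives the second.

Without the conditioning, the free slots contribute to $A_J$ independent terms of mean $1/L$, bounded by $\vt$, with total variance at most $\ell\vt$. Apply Bernstein's inequality and divide by $D_F\ge e^{-B^6}$.
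\end{proof}

\subsection{Growing and splitting}
To \emph{grow} a piece, sample a vertex from $\vp$. Reveal its height $Y$, the slot $I$ of its root, and the vertex $v_I$, which becomes fixed. Turn the other $Y$ vertices of the path from $v_I$ to the sample into free slots, inserted after slot $I$. List first the even heights in increasing order, then the odd heights in decreasing order. Each of these vertices carries one extra factor $p_v$, either from its child on the path or from being sampled. So, given the revealed data, what remains is the forest of the new piece.

For a path $X$ put $r_X(t)=-\min_{[0,t]}X$, and define
\[
\mathcal T_{x,y}X=X+\min\{2(r_X-x)_+,\,y\}.
\]
This is Lipschitz in $(x,y,X)$.

\begin{lem}\label{l:grow}
Grow an active piece. Given the outcome, let $X'$ have the law of $X^{N+Y,L}$. There is a coupling with $\|\mathcal T_{I,Y}X'-X^{N,L}\|_\infty=\tO(L\vt)$ w.o.p. Also, w.o.p., $\ell^2$ increases by $2\mathcal E+\tO(\vt)$, where $\mathcal E$ is a standard exponential variable.
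\end{lem}
\begin{proof}
Let $x$ be uniform on $[0,N]$, and let $y\ge0$ be independent with hazard rate $(N+y)/L^2$. Then $\mathcal T_{x,y}X^{N+y,L}$ has the law of $X^{N,L}$. To see this, mark a uniform time in $X^{N,L}$. Call $-x$ the running minimum at that time, and $y/2$ the height above it. By Bismut's decomposition, the path consists of a first passage of depth $x$, a reversed first passage of depth $y/2$, and a first passage of depth $N-x+y/2$. By the theorems of Williams and Pitman, the middle part is the image of an ordinary first passage under $X\mapsto X+2r_X$; see \cite{RY}. The total depth is $N+y$. Conditioning on total duration one therefore gives $(x,y)$ a density proportional to $(N+y)e^{-(N+y)^2/2L^2}$, as claimed.

Given the roots, $I=i$ with probability proportional to $p_{v_i}$. So $\pr(I\le i)=\E_\Q A_{[i]}/\E_\Q A_{[N]}$. By Lemma \ref{l:roots}, the quantile coupling has $|I-x|=\tO(L\vt)$. (This is trivial if $N=\tO(L\vt)$.)

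Given $(I,v_I)$, let $F$ be the number of old slots that remain free. By \eqref{eq:total}, $\pr(Y\ge j\mid I,v_I)=D_{F+j}/D_F$, computed with the new fixed set. So $Y$ has hazard $(N+j+\tO(L\vt))/L^2$ at $j$, as long as $N+j\le B^3L$. Obtain $Y$ and $y$ by inverting their cumulative hazards at the same $\mathcal E$. Then $|Y-y|=\tO(L\vt)$ when $\mathcal E\le B$. Use the same $\mathbf b$ in \eqref{eq:X} for $X'$ and $X^{N+y,L}$.
\end{proof}

To \emph{split} a piece, put $N_1=\lfloor N/2\rfloor$ and $N_2=N-N_1$. Reveal the vertex set $U_1$ of the trees rooted in the first $N_1$ slots, and put $U_2=U\setminus U_1$. The weight \eqref{eq:forest} factorizes, so we obtain two pieces with independent forests. We index their parameters by $1$ and $2$.

\begin{lem}\label{l:split}
Split an active piece with $\ell\ge B$. Then, w.o.p., $m_1\in[0.45,0.55]$, and the ratios $s_j/m_j$ and $|U_j|/m_j$ are within a factor $1+\tO(\vt)$ of $s$ and $|U|$.

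Given the outcome, let $X'$ be the concatenation of independent copies of $X^{N_1,L_1}$ and $X^{N_2,L_2}$, run in times $m_1$ and $m_2$. There is a coupling with $\|X'-X^{N,L}\|_\infty=\tO(L\vt)$ w.o.p.
\end{lem}
\begin{proof}
Let $A_1,A_2$ be the values of $A_J$ for the two groups of slots, and $\ell_j=N_j/L$. By Lemma \ref{l:roots} we may restrict to the event $|A_j-\ell_j|\le B^{10}\sqrt\vt$. Let $T$ be the set of non-root vertices of $U_1$, so that $u:=m_1=A_1/L+p(T)$. Let $P_u$ be the law of the set which contains each of the $k'=|U|-N$ non-roots independently with probability $u$. By Hurwitz's formula, the roots and $T$ have joint law
\begin{equation}\label{eq:joint}
\Q(\cdot)\,\frac{A_1A_2}{L\,\E_\Q A_{[N]}}\ \frac{P_u(T)}{u(1-u)}.
\end{equation}

\emph{The range of $u$.} Give the non-roots independent uniform times $\xi_v$. The path $\sum p_v\ind\{\xi_v\le t\}-t$ ends at $-(A_1+A_2)/L$. Condition it to reach this value first at time $1$. By the ballot theorem \cite{Ta}, the set of vertices arriving before it first reaches $-A_1/L$ has the conditional law of $T$ in \eqref{eq:joint}, and the time of that passage is $u$. By the cycle lemma, the conditioned path is a random cyclic shift of the unconditioned one. So, by \eqref{eq:emp}, it stays within $\sqrt B/L$ of its chord w.o.p. Hence $u=1/2+O(B^{-1/2})$ w.o.p.

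\emph{The smoothed density of $u$.} Let $\tilde u=u+B\vt\zeta/L$, where $\zeta$ is an independent standard normal variable. We may restrict to $|\zeta|\le B^2$. The density of $\tilde u$ at $t\in[1/3,2/3]$ is obtained by summing \eqref{eq:joint} against $L\varphi_{B\vt}(L(t-u))$. In this sum $|u-t|\le B^3\vt/L$. Since $k'\le4KL^2$,
\[
\Big|\log\frac{P_u(T)}{P_t(T)}\Big|\le\tO(\vt)(1+\Delta),\qquad\text{where }\Delta=\frac{\big||T|-tk'\big|}{\sqrt{k'}}.
\]
Let $s'=(1+\tO(\vt))s$ be the sum of $p_v^2$ over the non-roots. By Hoeffding's inequality under $P_t$, the sets with $\Delta>B^2$ or $|\sum_Tp_v^2-ts'|>B^2\vt s$ contribute at most $e^{-cB^4}$ to the density. This proves the claims about $s_j$ and $|U_j|$.

For the other sets we replace $P_u$ by $P_t$. Under $P_t$,
\[
L(t-u)=tA_2-(1-t)A_1-\Sigma,\qquad\Sigma=L\sum_{v\text{ non-root}}p_v(\ind\{v\in T\}-t).
\]
The terms of $\Sigma$ are bounded by $\vt$, and its variance is $t(1-t)(1+\tO(\vt))$. Apply Lemma \ref{l:llt} with $B'=3B$. The density of $\tilde u$, on the events to which we have restricted, is
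\[
\frac{1+\tO(\vt)}{\ell\,t(1-t)}\,\E_\Q\,g(A_1,A_2),\qquad g(x,y)=xy\,\varphi_{\sqrt{t(1-t)}}\big(ty-(1-t)x\big).
\]
The additive errors $e^{-cB^4}$ have been absorbed, because $g\ge e^{-CB^2}$ here.

On our range of $(A_1,A_2)$, the first and second derivatives of $g$ are $\tO(g(\ell_1,\ell_2))$. By Lemma \ref{l:roots}, both the mean and the second moment of $A_j-\ell_j$ on this range are $\tO(\vt)$. Taylor's formula therefore gives the density
\[
(1+\tO(\vt))\,\frac{g(\ell_1,\ell_2)}{\ell\,t(1-t)}.
\]
The fraction is exactly the density of the first time at which $X^{N,L}$ reaches $-N_1$. That time lies in $[1/3,2/3]$ w.o.p.

\emph{The coupling.} Redefine $\tilde u=1/2$ on the negligible event $\tilde u\notin[1/3,2/3]$. Concatenate $X^{N_1,L\sqrt{\tilde u}}$ and $X^{N_2,L\sqrt{1-\tilde u}}$, run in times $\tilde u$ and $1-\tilde u$, using the same two bridges as for $X'$. Up to a negligible measure, this path has density $1+\tO(\vt)$ with respect to the law of $X^{N,L}$. Lemma \ref{l:iso} couples the two within $\tO(L\vt)$.

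To reach $X'$ we change time by at most $C|u-\tilde u|=\tO(\vt^2)$, and we change the parameters $L\sqrt{\tilde u}$, $L\sqrt{1-\tilde u}$ by $\tO(L\vt)$. By the Brownian modulus of continuity and \eqref{eq:X}, this moves the path by $\tO(L\vt)$ w.o.p.
\end{proof}

\subsection{Iteration}
A \emph{stage} is a family of pieces whose vertex sets partition $V$, together with a connected multigraph $\cS$ on the set of all their slots. Its \emph{graph} is obtained by planting independent forests of the pieces on $\cS$.

Its \emph{Brownian space} is obtained by taking an independent path $X=X^{N,L}$ for each piece. For each excursion of $X$ above its minimum, at level $-r$, we attach the tree coded by twice the excursion to slot $\lceil r\rceil\vee1$. The measure is the image of $m$ times Lebesgue measure. The distance between times $t<t'$ of one piece is
\[
2\big(X(t)+X(t')-2\min\nolimits_{[t,t']}X\big)-2\big(r_X(t')-r_X(t)\big)
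\]
plus the distance in $\cS$ between their slots. For times in different pieces, it is the sum of the two heights $2(X+r_X)$ and the distance between the slots.

Suppose that consecutive slots of each piece are at distance $\tO(1)$ in $\cS$. These formulas show that
\begin{equation}\label{eq:glue}
\text{moving every path by at most $\eta$ changes all distances by $\tO(1+\eta)$.}
\end{equation}
The measures are coupled exactly, through the time parameter.

\begin{prop}\label{p:iter}
Consider a stage with one piece, with $\ell\le2B$, $|S|\le2B$, and consecutive slots at distance at most $B^2$. Multiply distances by $\sigma$. Then its graph and its Brownian space can be coupled so that $\dG=\tO(\theta)$ w.o.p.
\end{prop}
\begin{proof}
In each round, grow every active piece with $\ell<B$, adding the new path to $\cS$, and split every other active piece. This does not change the unconditional law of the graph.

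The following statements hold w.o.p. By Lemma \ref{l:grow}, a piece grows at most $B^3$ times in a row, and $\ell$ stays below $2B$. By Lemma \ref{l:split}, a split decreases $\ell$ and multiplies $\vt$ by a factor in $[1.3,1.5]$. So a line of descent contains at most $B$ splits. Along it, the relative changes of $s/m$ and $|U|/m$ have a geometric sum $\tO(B^{-C_0})$. Thus all pieces remain regular, there are at most $C\theta^{-2}$ of them, and none is active after $B^5$ rounds. Each round increases the largest distance between consecutive slots by at most $2$.

We compare the Brownian spaces of consecutive stages, using the couplings of the two lemmas independently in the different pieces. After a split, the two new paths give the same space as their concatenation does on the old piece, up to a distortion $\tO(1)$ at the common endpoint.

After a growth step, compare $X'$ on the new piece with $\mathcal T_{I,Y}X'$ on the old one. The latter has a branch of length $Y$ at slot $I$. It carries the tree of $X'$ from level $-(I+j)$ at height $2\min(j,Y-j)$ on this branch. This is within $O(1)$ of the height of the corresponding new slot, so the distances in the two spaces differ by $O(1)$.

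By \eqref{eq:reg} and \eqref{eq:glue}, each round therefore changes distances by $\tO(\theta/\sigma)$.

In the last stage every piece has $\vt>B^{-C_0}$, so $L$, $N$ and $\sqrt{|U|}$ are $\tO(\theta/\sigma)$. Merging the roots of its forest gives a $\vp$-tree on at most $|U|$ vertices. By Lemma \ref{l:diam}, the forest has height at most $B\sqrt{|U|}$ w.o.p. Thus both the forest and its Brownian counterpart lie within $\tO(\theta/\sigma)$ of the first slot, and they have the same mass. Glue these at most $B^5+1$ couplings and use the triangle inequality.
\end{proof}

\subsection{Cycles, and the proof of Theorem \ref{t:con}}
We may replace $\cG$ by the connected multigraph with Poisson$(ap_up_v)$ edges between $u$ and $v$, and Poisson$(ap_v^2/2)$ loops at $v$. Give it a root $o$ sampled from $\vp$. A rooted multigraph with $k-1+j$ edges then has probability $\Phi^{-1}$ times the weight
\[
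a^jp_o\prod_vp_v^{\deg v-1}\Big/\Big(2^{\#\text{loops}}\prod(\text{edge multiplicities})!\Big).
\]
Trees, which have surplus $j=0$, have total weight $1$. The total weight of $j>B$ is at most $2^{-B}\Phi(\vp,2a)\le e^{-cB}$.

Let $\cS$ be what remains when leaves other than $o$ are removed repeatedly. If $j=0$, it is a single fixed slot. If $j\ge1$, it is a subdivision of a \emph{kernel} $\cK$, a rooted multigraph whose non-root degrees are at least $3$. If $\cK$ has $e$ edges, it has $e-j$ non-root vertices. Its \emph{defect} $d=3j-1-e$ is nonnegative. It vanishes exactly when the root has degree $1$ and the other vertices have degree $3$.

Reveal $\cK$, the vertices $S$ placed at its nodes, and the numbers $F_1,\dots,F_e$ of vertices inside its edges. Regard the latter vertices as free slots. We obtain a stage with one piece. With $F=\sum F_i$, the weight of $(\cK,(F_i))$ is, by \eqref{eq:total},
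\begin{equation}\label{eq:ker}
\frac{a^j}{\aut\cK}\sum_Sp_o\prod_{v\in S}p_v^{\deg_\cK v-1}\,(D_F-D_{F+1}).
\end{equation}
The sum is over injective placements, and $\aut\cK$ counts rooted automorphisms acting on half-edges.

Let $1\le j\le B$. We have
\[
a^j\sum_Sp_o\prod_{v\in S} p_v^{\deg_\cK v-1}\le a^j\sigma^{2(e-j)}(\theta\sigma)^d=\gamma^j\theta^d\sigma^{e-1}.
\]
For $d=0$ this is an equality up to a factor $1+\tO(\theta)$, which accounts for injectivity. For $F\sigma\le B^3/2$, Lemma \ref{l:roots} gives
\[
D_F-D_{F+1}=\sigma\big(F\sigma+\tO(\theta)\big)e^{-(F\sigma)^2/2}.
\]
For larger $F$, the inequality $D_{F+F'}\le D_FD_{F'}$ gives $D_F\le e^{-cB^3F\sigma}$. So these $F$ contribute in total at most $e^{-cB^6}\gamma^j\theta^d/\aut\cK$.

Put $y_i=\sigma(F_i+\xi_i)$, with independent uniform $\xi_i\in[0,1]$, and $|y|=\sum y_i$. Let $I_e=\int_{\mathbb R_+^e}|y|e^{-|y|^2/2}dy$. Then $I_e\ge e^{-B^2}$, $I_{e-1}\le CeI_e$ and $\int e^{-|y|^2/2}dy\le CI_e$. It follows that, for $d=0$, the measure \eqref{eq:ker} agrees with
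\begin{equation}\label{eq:cker}
\frac{\gamma^j}{\aut\cK}\,|y|e^{-|y|^2/2}\,dy
\end{equation}
up to a relative error $\tO(\theta)$ in total variation. For $d\ge1$, its mass is at most $2\gamma^j\theta^dI_e/\aut\cK$.

Every kernel $\cK'$ of defect $d$ is obtained from a kernel $\cK$ of defect $0$ by contracting a forest of $d$ edges. The automorphisms of $\cK$ which preserve this forest inject into those of $\cK'$. So the sum of $1/\aut$ over kernels of defect $d$ is at most $(3j)^d$ times the sum for defect $0$. Positive defects therefore have relative weight $\tO(\theta)$.

Let $\psi_j\gamma^j$ be the total mass of \eqref{eq:cker} over kernels of defect $0$, and let $\psi_0=1$. Taking $\vp$ uniform and $k\to\infty$ shows that $\sum_j\psi_j\gamma^j=\Psi(\gamma)$. Hence the terms $j>B$ of this series also add up to at most $e^{-cB}$, and
\[
|\Phi-\Psi(\gamma)|\le\tO(\theta)(\Psi(\gamma)-1)+2e^{-cB}.
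\]
This is the second claim of the theorem. Since $1-1/\Psi(\gamma)\le C\gamma$, the normalized laws of $(j,\cK,y)$ differ in total variation by at most $\tO(\gamma\theta)+e^{-cB}$.

Define a space $\mathcal H^\gamma$ as follows. Sample $(j,\cK,y)$ from the normalized continuum law. If $j=0$, take the tree coded by $2\mathbf e$. Otherwise give the edges of $\cK$ the lengths $y_i$. Fix a closed walk from the root which traverses each edge once in each direction, and run it at speed $2$. Attach the tree of $X^{|y|,1}$ from level $-r$ at the position of the walk at time $r$.

In the discrete stage, number the slots along the same walk. List each kernel vertex at its first visit, every second inner vertex of an edge at the first traversal, and the others at the second. Given $j\ge1$, the variable $|y|^2$ is chi-squared with $3j$ degrees of freedom. So, w.o.p., when the two samples of $(j,\cK,y)$ agree, the stage satisfies the hypotheses of Proposition \ref{p:iter}. By \eqref{eq:X}, its rescaled Brownian space is then within $\tO(\sigma)$ of $\mathcal H^\gamma$, and $\sigma\le\theta$.

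For large $C_*$ this proves the theorem with $\mathcal H^\gamma$ in place of $\cG^\gamma$. Taking $\vp$ uniform and $k\to\infty$ once more shows that these two spaces have the same law. \qed

\smallskip
The construction also gives a coupling such that
\begin{equation}\label{eq:gam}
\E\,\dG(\cG^\gamma,\cG^{\gamma'})\le C(1+\gamma+\gamma')^3|\gamma-\gamma'|.
\end{equation}
Indeed, given $j$, the law of $\mathcal H^\gamma$ does not depend on $\gamma$, and its mean diameter is at most $C(1+j)$. The area of $\mathbf e$ is sub-Gaussian, so $\Psi'/\Psi\le C(1+\gamma)$ and $\Psi''/\Psi\le C(1+\gamma)^2$. Hence $\sum_j(1+j)|\partial_\gamma(\psi_j\gamma^j/\Psi(\gamma))|\le C(1+\gamma)^3$. Now couple the surpluses maximally.

\section{Component exploration}\label{s:exp}

From now on Assumption \ref{ass} holds, and $h_0$ is a sufficiently small number with $\sum_i\bw_i^q\le h_0^{q-3}$. Put
\[
\eps=h_0^{1-3/q},\qquad\alpha=\frac{q-3}{q-1},\qquad\rho=\rho(h)=(h_0/h)^\alpha\quad(h\ge h_0).
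\]
Note that $\alpha>1-3/q$. Since $\sum\bw_i^3=1$, H\"older's inequality gives $h_0\ge n^{-1/3}\ge c\delta$. It also gives $\sum\bw_i\le C\delta^{-2}$. The weights above $4\delta$ contribute at most $1/(4\delta)$ to $\sum\bw_i^2=1/\delta+\lambda_n$. So Cauchy--Schwarz yields
\begin{equation}\label{eq:basic}
\sum_i\bw_i\asymp\delta^{-2},\qquad\sum_{\bw_i\le4\delta}\bw_i^3\ge c.
\end{equation}
Call $i$ \emph{heavy at scale $h$} if $\bw_i>h\rho$, and \emph{light} otherwise. The choice of $\rho$ gives
\begin{equation}\label{eq:heavy}
\sum_{\rm heavy}\bw_i^2\le\rho/h,\qquad\sum_{\rm heavy}\bw_i^3\le\rho^2.
\end{equation}

For a vertex set $U$ define
\[
m_U=\delta\sum_{i\in U}\bw_i,\qquad s_U=\sum_{i\in U}\bw_i^2,\qquad\nu_U=|U|\Big/\sum_{i\in[n]}\bw_i .
\]
For a typical large component these are nearly equal. We measure the discrepancy by
\[
\df(U)=1\wedge\Big(\frac{\max_U\bw_i}{\sqrt{m_U}}+\Big|\frac{s_U}{m_U}-1\Big|\Big)+\Big|\frac{\nu_U}{m_U}-1\Big|.
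\]
A component with vertex set $U$ is the graph of Theorem \ref{t:con} with
\begin{equation}\label{eq:dict}
p_i=\frac{\delta\bw_i}{m_U},\quad a=\frac{m_U^2}\delta,\quad\frac\delta\sigma=\frac{m_U}{\sqrt{s_U}},\quad\gamma=\gamma_U=m_U\sqrt{s_U}.
\end{equation}
If $\df(U)\le1/2$, then $k\sigma^2\le C$ and $\theta\le2\df(U)$.

\subsection{The exploration walk}
Let $E_i$ be independent exponential variables with rates $\bw_i$, and put
\[
Y(t)=\sum_i\bw_i\ind\{E_i\le t\}-t/\delta.
\]
We use the following standard facts \cite{Al,Li,BDW1}. The sets of vertices that arrive during the excursions of $Y$ above its minimum are distributed as the vertex sets of the components. The excursion of a component $\cC$ has length $m_\cC$. It starts from a level $-a_\cC$, and given the partition the $a_\cC$ are independent exponential variables with rates $m_\cC$.

By \eqref{eq:basic} and \eqref{eq:emp},
\begin{equation}\label{eq:Y}
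\lambda_nt-\frac{t^2}2\le\E Y(t)\le Ct-c\min\Big(t^2,\frac t\delta\Big),\qquad\Big\|\sup_{[0,t]}|Y-\E Y|\Big\|_R\le C(1+\sqrt t).
\end{equation}

A set $U$ has \emph{scale} $h$ if $h^2\le m_U<4h^2$. Let $\fC_h$ be the set of components of scale $h$. Sums over scales run over $h\in2^{\mathbb Z}h_0$.

\begin{lem}\label{l:window}
Let $h\ge\delta$ and $T=C(1+1/h)$, with $C$ large. For every function $f\ge0$ on vertex sets,
\[
\E\sum_{\cC\in\fC_h}f(\cC)\le C'\,\E\sum_{\cC\in\fC_h}f(\cC)\,\ind\{\text{the excursion of $\cC$ starts before time }T\}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:Y}, $Y(T)\le-cT^2$ with probability at least $1/2$. This remains true when vertices are deleted. Condition on $U$ being a component. Its excursion starts when the walk of the graph on $[n]\setminus U$ reaches $-a_U$. The variable $a_U$ is independent of that walk, and $\pr(a_U\le cT^2)\ge1-e^{-cT^2h^2}\ge c'$.
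\end{proof}

The excursions on the right lie in $C(1+h^{-3})$ \emph{windows} of length $5h^2$, and each window contains at most five of them.

\subsection{Regularity of the components}
\begin{prop}\label{p:reg}
For every $R\ge1$ the following hold.
\begin{enumerate}[\upshape(a)]
\item $\||\fC_h|\|_R\le Ch^{-3}(1+h)^{-R}$ for $h\ge\delta$, also in the graph induced on any fixed vertex set. Further, $\|\max_\cC\gamma_\cC\|_R\le C$.
\item $\E\sum_{m_\cC<h_0^2}(m_\cC+\nu_\cC)^{q/2}\le C\eps^q$.
\item $\E\sum_{\cC\in\fC_h}\df(\cC)\le C(1+h)^6h^{-3}\rho$ for $h\ge h_0$.
\item $\E\sum_{m_\cC\ge h_0^2}m_\cC^{q/2}\big(\df(\cC)^{q-1/2}+\df(\cC)^q\big)\le C\eps^q$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Lemma \ref{l:window} gives $\E|\fC_h|\le C(1+h^{-3})$. For large $h$, an excursion of scale $h$ which starts before $T$ forces $Y(h^2)\ge\min_{[0,T]}Y$. By \eqref{eq:Y}, this has probability $O(h^{-R})$ for every $R$. This proves the bound on the mean.

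An induced subgraph has at most $h^{-2}\sum_{m_\cC\ge h^2}m_\cC$ components of scale $h$, where the sum is over the components of the whole graph. So the bound on the mean holds there too. Given that some sets are components, the rest is an independent induced subgraph. Hence the factorial moments are bounded by powers of this bound.

By \eqref{eq:emp}, the set $U$ of vertices arriving in a window satisfies
\begin{equation}\label{eq:crude}
\|s_U\|_R\le C(1+h^2),\qquad\|\nu_U\|_R\le Ch^2.
\end{equation}
So $\E\sum_{\fC_h}\gamma_\cC^R\le C(1+h^{-3})h^{2R}(1+h)^R$. For $R\ge2$ this is summable over $h\le1$. For $h>1$, use Cauchy--Schwarz and the decay of $\E|\fC_h|$. Components with $m_\cC<4\delta^2$ have $\gamma_\cC\le C$.

(b) By \eqref{eq:crude}, each scale $h\in[\delta,h_0]$ contributes at most $Ch^{q-3}$. For smaller components, start the exploration at a vertex $i$. If its component has mass below $4\delta^2$, its other vertices arrive before time $4\delta^2$. By \eqref{eq:basic}, the number of such arrivals has bounded moments. These components therefore contribute at most $Cn\delta^q\le C\eps^q$.

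(c), (d) Fix a window $I$, which lies in $[0,C(1/h+h^2)]$. Let $U$ be the set arriving in an interval $J\subset I$ with $|J|\ge h^2$. By \eqref{eq:basic} and \eqref{eq:heavy}, both $\nu_U$ and the light part of $s_U$ have mean $|J|(1+O((1+h^3)\rho))$. By \eqref{eq:emp}, their largest deviations from the mean, over all such $J$, have $L^R$ norm at most $Ch^2\rho$. Here we used $\delta/h\le C\rho$.

Let $H$ be the sum of $1\wedge(\bw_i/h)$ over the heavy vertices arriving in $I$. If $J$ is an excursion interval, then $m_U=|J|$, and so
\begin{equation}\label{eq:df}
\df(U)\le(1+h^3)\rho\,\Theta+2(1\wedge H),\qquad\|\Theta\|_R\le C\quad\text{for all }R.
\end{equation}
By \eqref{eq:heavy}, $\E H\le5\rho$. This proves (c).

Rosenthal's inequality gives $\E H^{q-1/2}\le C(\rho^{q-1/2}+\chi(h))$, where
\[
\chi(h)=h^2\sum_i\bw_i\,(1\wedge\bw_i/h)^{q-1/2}.
\]
Therefore, for each $r\ge q-1/2$,
\[
\E\sum_{\cC\in\fC_h}\df(\cC)^r\le C(1+h)^Ch^{-3}\big(\rho^{q-1/2}+\chi(h)\big).
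\]
Summing geometric series, $\sum_{h\ge h_0}h^{q-3}\rho^{q-1/2}\le Ch_0^{q-3}$ and $\sum_hh^{q-3}\chi(h)\le C\sum_i\bw_i^q$. This handles the scales $h\le1$ in (d). For $h>1$ the last display is at most $Ch^C\eps^{q+1/2}$. H\"older's inequality with exponent close to $1$, together with the decay of $\E|\fC_h|$, completes the proof.
\end{proof}

\subsection{The unexplored graph}
Let $u_a$ be the first time at which $Y<-a$, and put $\tau_a=u_a-\lambda_n$. Let $V_a$ be the set of vertices that have not arrived by time $u_a$. For $V\subset[n]$ put
\[
t(V)=\frac1\delta-\sum_{i\in V}\bw_i^2,\qquad g(V)=\sum_{i\notin V}(\bw_i^3+\delta^2\bw_i).
\]

\begin{lem}\label{l:state}
Let $a\le h_0^{-2}$ and $T=1\vee\sqrt a$. Then $\E g(V_a)\le C(h_0T)^\alpha$ and $\E|t(V_a)-\tau_a|\le CT(h_0T)^\alpha$. Also, for fixed $\kappa>0$, small $h_0$ and all $a\ge\kappa\log(1/h_0)$, we have $\pr(\tau_a\le(1-\kappa)\sqrt{2a})\le h_0^{10}$.
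\end{lem}
\begin{proof}
By \eqref{eq:Y}, $\|u_a\|_2\le CT$. Use the scale $h=1/T$, so that $\rho=(h_0T)^\alpha$. Let $g_u=\sum\bw_i^3\ind\{E_i\le u\}$. Its heavy part is at most $\rho^2$. Its light part has compensator at most $h\rho u$ and jumps at most $(h\rho)^3$. So $\|g_{u_a}\|_2\le C\rho$. The rest of $g(V_a)$ is at most $\delta u_a$. This proves the first bound.

Next, $t(V_a)-\tau_a$ is the value at $u_a$ of $\sum\bw_i^2\ind\{E_i\le u\}-u$. This process is a martingale minus $\int_0^ug_v\,dv$. At time $u_a$, the light part of the martingale has $L^2$ norm at most $Ch\rho\sqrt T$. Its heavy part has $L^1$ norm at most $C\rho^2T$, and the integral has mean at most $CT\rho$.

By \eqref{eq:Y}, the last event forces $\sup_{[0,2\sqrt a]}|Y-\E Y|\ge\kappa a/2$. Since $\bw_i\le\eps$, Talagrand's inequality bounds its probability by $C\exp(-ca\min\{\sqrt a,1/\eps\})$.
\end{proof}

\section{Coupling the component masses}\label{s:mass}

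\begin{prop}\label{p:mass}
Let $|\lambda'-\lambda_n|\le h_0^\alpha$, and let $(Z_i)$ have parameter $\lambda'$. Let $m_{(1)}\ge m_{(2)}\ge\cdots$ be the component masses. There are $\kappa=\kappa(q,K)>0$ and a coupling in which the $\ell^q$ norm of $(\sqrt{m_{(i)}}-\sqrt{Z_i})_i$ has $L^{1+\kappa}$ norm at most $C\eps$.
\end{prop}

We perturb the discrete masses slightly, and then match most of them exactly with jumps of $\tau'$. Each unmatched jump only shifts the ranks by one.

Fix a small $\kappa$ and put $\Lambda=\Lambda(h)=(h/h_0)^\kappa$. Exponents written $O(1)$ or $O(\kappa)$ have implied constants that do not depend on $\kappa$. Let $h_1=C_1h_0$, where $C_1$ is a large power of $2$. To a set $U$ of scale $h\ge h_1$ assign the \emph{smoothed mass}
\[
\tilde m_U=m_U+\delta b\zeta,\qquad b=\Lambda h\rho,
\]
where $\zeta$ is an independent standard normal variable conditioned on $|\zeta|\le\Lambda$. Then $|\tilde m_U-m_U|\le\delta h\Lambda^2\rho\le\delta h$.

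The process $(V_a)$ is Markov. In state $V$, a set $U$ is removed at rate
\[
\Pi_V(U)=m_U\,\pr(U\text{ is a component of the graph induced on }V).
\]
Let $\Pi_V^h$ be the restriction of $\Pi_V$ to scale $h$, and let $f_V^h$ be the density of $\tilde m_U$ under $\Pi_V^h$. By Proposition \ref{p:reg}(a), the total mass of $\Pi_V^h$ is at most $C/h$. For any $F\ge0$,
\begin{equation}\label{eq:palm}
\E\,\Pi_{V_a}(F)=\E\sum_\cC F(\cC)\,m_\cC e^{-am_\cC}.
\end{equation}

\subsection{Comparing the jump rates}
\begin{lem}\label{l:rate}
If $h_1\le h\le\Lambda(h)$, then for every $V\subset[n]$,
\[
\|f_V^h-\pi^h_{t(V)}\|_1\le C\Lambda^{O(1)}\Big(\frac{\rho+g(V)}h+\Pi_V^h(\df)\Big).
\]
\end{lem}
\begin{proof}
Write $t=t(V)$ and $g=g(V)$. We may assume that $g$ is small, since both measures have mass at most $C\Lambda^6/h$. Let $P_x$ be the law of $\{i\in V:E_i\le x\}$, with expectation $\E_x$. By \eqref{eq:Phi} and \eqref{eq:dict}, with $m=m_U$,
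\[
\Pi_V(U)=\frac\delta m\,\Omega(U)\,P_m(U),\qquad\Omega(U)=\Phi\prod_{i\in U}\frac{m\bw_i/2}{\sinh(m\bw_i/2)}.
\]
Let $k_b$ be the density of $b\zeta$, and put $Y_x=(m_U-x)/\delta$. For $x\in[h^2/2,8h^2]$, an interval which contains the support of $f_V^h$, we obtain
\begin{equation}\label{eq:f}
f_V^h(x)=\E_x\Big[\ind\{U\text{ has scale }h\}\,\frac{\Omega(U)}{m_U}\,\frac{P_{m_U}(U)}{P_x(U)}\,k_b(Y_x)\Big].
\end{equation}
We examine the factors in turn. Since $k_b\le C/(h\rho)$, events of probability $O(\rho^{10})$ will not matter.

\emph{The kernel.} The heavy vertices contribute to $Y_x$ a nonnegative term of mean at most $8h\rho$. By \eqref{eq:heavy}, the rest of $Y_x$ has mean $-tx-x^2/2+O(\Lambda^6h(\rho+g))$ and variance $x(1+O(g+\Lambda^3\rho))$. Its independent terms are bounded by $h\rho$. Apply Lemma \ref{l:llt} with $\vt=\rho$ and $B=\Lambda$, conditionally on the heavy vertices. The truncation of $\zeta$ changes $k_b$ by $O(e^{-\Lambda^2/2}/b)$. We get
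\begin{equation}\label{eq:kb}
\E_x[k_b(Y_x)\mid\text{heavy vertices}]\le\frac Ch,\qquad\Big|\E_xk_b(Y_x)-\varphi_{\sqrt x}\big(tx+\tfrac{x^2}2\big)\Big|\le C\Lambda^{O(1)}\frac{\rho+g}h .
\end{equation}

\emph{The likelihood ratio.} The derivative of $\log P_x(U)$ in $x$ is
\[
S_x=\sum_{i\in U}\frac{\bw_i}{1-e^{-x\bw_i}}-\sum_{i\in V}\bw_i,
\]
and the second derivative is at most $|U|/x^2$ in absolute value. Under $P_x$, the variable $S_x$ is centred, with variance at most $\sum\bw_i/x\le C(\delta h)^{-2}$. Both $\delta hS_x$ and $\delta^2|U|/h^2$ are sums of bounded independent terms, with bounded mean and variance. So they have bounded exponential moments. On the support of the kernel, $|m_U-x|\le\delta h\Lambda^2\rho$. There the likelihood ratio is bounded in $L^2$, and it equals $1+O(\Lambda^3\rho)$ outside an event of probability $O(\rho^{10})$.

\emph{The factor $\Omega$.} Suppose that $\df(U)\le c\Lambda^{-C_2}$, with $C_2$ large and independent of $\kappa$. By Theorem \ref{t:con}, $\Phi$ equals $\Psi(m^{3/2})$ up to a relative error $C\Lambda^{O(1)}(\df(U)+\rho)$. The product in $\Omega$ equals $\exp(-m^2s_U/24+O(m^4s_U\max_U\bw_i^2))$. Hence, for all $U$ of scale $h$,
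\[
|\Omega(U)-\omega(m_U)|\le C\Lambda^{O(1)}\big(1\wedge\df(U)+\rho\big)\big(\Omega(U)+\omega(m_U)\big),
\]
the bound being trivial when $\df(U)$ is larger.

Insert this in \eqref{eq:f} and integrate over $x$. The term containing $\Omega$ gives at most $C\Lambda^{O(1)}\Pi_V^h(\df+\rho)$. For the term containing $\omega$, repeat the proof of \eqref{eq:df} with $J=[0,x]$ and with $V$ in place of $[n]$. The two means change by $O(gx)$. So, on the support of the kernel,
\[
1\wedge\df(U)\le C(\Lambda^4\rho+g+H)
\]
outside an event of probability $O(\rho^{10})$. The variable $H$ depends only on the heavy vertices, and $\E_xH\le8\rho$. By the first bound in \eqref{eq:kb}, this term is at most $C\Lambda^{O(1)}(\rho+g)/h$.

We may thus replace $\Omega(U)/m_U$ by $\omega(m_U)/m_U$, then by $\omega(x)/x$, and the likelihood ratio by $1$. On the support of the kernel, the indicator equals $\ind\{h^2\le x<4h^2\}$, except for $x$ in a set of length $O(h^2\rho)$. There the densities are at most $C\Lambda^{O(1)}h^{-3}$. The lemma now follows from \eqref{eq:kb} and \eqref{eq:pi}.
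\end{proof}

\subsection{Proof of Proposition \ref{p:mass}}
\emph{The coupling.} Run $(V_a)$ and $(\tau'_a)$ together. In state $(V,t)$, when a set of scale $h\ge h_1$ and smoothed mass $x$ is removed, let $\tau'$ jump by $x$ with probability $1\wedge(\pi_t^h(x)/f_V^h(x))$. Call such jumps \emph{matched}. In addition, let $\tau'$ jump alone, with intensity $\sum_{h\ge h_1}(\pi_t^h-f_V^h)_++\pi_t\ind_{(0,h_1^2)}$. Its total jump intensity is $\pi_t$, so it has the required law.

\emph{The two states stay close.} Put $\Delta(a)=\E|\tau_a-\tau'_a|$. We claim that, for $a\le h_0^{-2}$ and $T=1\vee\sqrt a$,
\begin{equation}\label{eq:Delta}
\Delta(a)\le CT(h_0T)^{\alpha-O(\kappa)}.
\end{equation}
Combine Lemmas \ref{l:rate} and \ref{l:state} with \eqref{eq:palm}, Proposition \ref{p:reg}(c) and \eqref{eq:pi1}. For $h_1\le h\le\Lambda(h)$ this gives
\begin{equation}\label{eq:Erate}
\E\|f_{V_a}^h-\pi_{\tau_a}^h\|_1\le C\Lambda^{O(1)}\Big(\frac{\rho+(h_0T)^\alpha}h+T(h_0T)^\alpha\Big).
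\end{equation}
We list the contributions to the mean rate of increase of $|\tau_a-\tau_a'|$.
\begin{itemize}
\item The drift $\delta$ of $\tau$, the smoothing of matched jumps, and all jumps below $h_1^2$ contribute at most $Ch_0$. This follows from Proposition \ref{p:reg}(a), the bound $n\delta^4\le Ch_0$, and \eqref{eq:pi1}.
\item By \eqref{eq:palm} and Lemma \ref{l:lim}(a), all jumps of scale $h$ contribute at most $Ch(1+h)^{-R}e^{-cah^2}$. For large $R$, the sum over $h>(h_0T)^{-\kappa}/T$ is at most $C(h_0T)^\alpha/T$.
\item By \eqref{eq:Erate}, the unmatched jumps of the remaining scales contribute at most
\[
C(h_0T)^{\alpha-O(\kappa)}/T+\E\int x\,|\pi_{\tau_a}(x)-\pi_{\tau'_a}(x)|\,dx .
\]
\end{itemize}
By \eqref{eq:pi2}, the last expectation is at most $C_3\Delta(a)$, where $C_3$ does not depend on $\kappa$. Since $\Delta(0)\le h_0^\alpha$, Gronwall's lemma gives $\Delta(a)\le Ch_0^{\alpha-O(\kappa)}$ for $a\le\kappa\log(1/h_0)$.

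For larger $a$, both states exceed $(1-\kappa)\sqrt{2a}$ outside an event of probability $2h_0^{10}$. By \eqref{eq:pi2}, the expectation is then at most $(1+4\kappa)\Delta(a)/(2a)+Ch_0^{10}$. Gronwall's lemma now gives
\[
\Delta(a)\le Ch_0^{\alpha-O(\kappa)}T^{1+4\kappa}+C\int_1^T(T/u)^{1+4\kappa}(h_0u)^{\alpha-O(\kappa)}\,du,
\]
which implies \eqref{eq:Delta} for small $\kappa$.

\emph{Few jumps are unmatched.} Let $Q_h$ be the number of unmatched jumps of scale $h\ge h_1$ in the two processes. Suppose first that $h\le\Lambda(h)$. Up to level $a=\Lambda/h^2$, they occur at mean rate at most $C\Lambda^{O(1)}\rho/h$, by \eqref{eq:Erate}, \eqref{eq:Delta} and \eqref{eq:pi1}. The mean number of all later jumps of scale $h$ is at most $Ch^{-3}e^{-c\Lambda}$. So $\E Q_h\le C\Lambda^{O(1)}\rho h^{-3}$.

For $h>\Lambda(h)$ the same bound follows from Proposition \ref{p:reg}(a) and Lemma \ref{l:lim}(b), with $R$ large. These also give $\|Q_h\|_2\le Ch^{-3}$. By interpolation,
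\begin{equation}\label{eq:Q}
\|Q_h\|_{1+2\kappa}\le Ch^{-3}(h_0/h)^{\alpha-O(\kappa)}.
\end{equation}

\emph{Ranking.} Take the smoothed masses of the components of scale at least $h_1$, together with the $Z_i<h_1^2$. Let $\xi_1\ge\xi_2\ge\cdots$ be their square roots. Ranking is a contraction in $\ell^q$. So, by Proposition \ref{p:reg}(a) and Lemma \ref{l:lim}(b),
\[
\E\sum_i|\sqrt{m_{(i)}}-\xi_i|^q\le C\delta^qh_1^{-3}+Ch_1^{q-3}\le C\eps^q .
\]

Let $y_1\ge y_2\ge\cdots$ be the square roots of the unmatched jumps counted by the $Q_h$, smoothed in the discrete case. The number of $\xi_i$ above $y$ differs from $\mathsf N(y)$ by at most $\#\{j:y_j>y\}$. So if $y$ lies strictly between $\xi_i$ and $\sqrt{Z_i}$, there is $j$ with $y<y_j$ and $\mathsf N(y)\in\{i-j,\,i+j-1\}$. Integrating over $y$ and using Minkowski's inequality,
\[
\Big(\sum_i|\xi_i-\sqrt{Z_i}|^q\Big)^{1/q}\le2\sum_j\Gamma(y_j)\le2\sum_{h\ge h_1}\Gamma(3h)\,Q_h .
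\]
By Lemma \ref{l:lim}(c), \eqref{eq:Q} and H\"older's inequality, the right side has $L^{1+\kappa}$ norm at most
\[
C\sum_{h\ge h_1}h^{1-3/q}(h_0/h)^{\alpha-O(\kappa)}.
\]
Since $\alpha>1-3/q$, this is at most $Ch_0^{1-3/q}=C\eps$ when $\kappa$ is small. \qed

\section{Completing the proof of the upper bound}\label{s:fin}

\noindent\textbf{Proof of Theorem \ref{t:main}(i).} Take $h_0=\max\{\eps_q^{q/(q-3)},|\lambda'-\lambda_n|^{1/\alpha}\}$. Then $\eps=\max\{\eps_q,|\lambda'-\lambda_n|^{1-1/q}\}$. Couple the vertex sets of the components with $(Z_i)$ by Proposition \ref{p:mass}, and condition on both. Let $m_i,s_i,\nu_i,\gamma_i,\df_i$ refer to the $i$-th component of $\vG^n$, and put $z_i=\sqrt{Z_i}$.

Call $i$ \emph{good} if $m_i\ge h_0^2$ and $\df_i\le1/2$. Put
\[
e_i=\begin{cases}\sqrt{m_i}\,\df_i^{\,1-1/(2q)}&\text{if $i$ is good},\\ \sqrt{m_i}+\sqrt{\nu_i}&\text{otherwise},\end{cases}\qquad x_i=e_i+|\sqrt{m_i}-z_i|.
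\]
Proposition \ref{p:reg}(b),(d) gives $\E\sum_ie_i^q\le C\eps^q$. The $\nu_i$ are in decreasing order, and $|\sqrt{m_i}-\sqrt{\nu_i}|\le e_i$. Hence $(\sqrt{m_i})$ is within $2\|e\|_{\ell^q}$ of its decreasing rearrangement. By Proposition \ref{p:mass},
\begin{equation}\label{eq:x}
\big\|\,\|x\|_{\ell^q}\big\|_{1+\kappa}\le C\eps.
\end{equation}
Let $q'=q/(q-1)$ and
\[
\Xi=1+\max_i\gamma_i+\big\|(m_i^{3/2}+z_i^3)_i\big\|_{\ell^{q'}}.
\]
All moments of $\Xi$ are bounded, by Proposition \ref{p:reg}(a) and Lemma \ref{l:lim}(b).

Independently for each $i$, we couple the $i$-th component with $M_i$ so that their distance is at most $R_i+R_i'$, where, conditionally,
\begin{equation}\label{eq:R}
\|R_i\|_q\le C\Xi^Cx_i,\qquad\E R_i'\le C\Xi^C(m_i^{3/2}+z_i^3)\,x_i .
\end{equation}

If $i$ is not good, bound the distance by the sum of the diameters and masses. We have $\delta\sqrt{k}\le C\sqrt{\nu_i}$ for a component with $k$ vertices, and $z_i\le2x_i$. So Lemma \ref{l:diam} gives \eqref{eq:R} with $R_i'=0$.

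If $i$ is good, the component is $\scl(m_i/\sqrt{s_i},m_i)$ applied to $\scl(\sigma,1)\cG$, by \eqref{eq:dict}. This operator is $C\Xi\sqrt{m_i}$-Lipschitz. We make three replacements.
\begin{enumerate}[(1)]
\item Replace $\scl(\sigma,1)\cG$ by $\cG^{\gamma_i}$, using Theorem \ref{t:con}. By Lemma \ref{l:diam}, the exceptional event can be divided into two parts. The first has probability at most $C\gamma_i\beta^C\theta$, and on it both diameters are at most $C\beta$. We charge this part to $R_i'$. The second has probability at most $Ce^{-\beta^2}$, and contributes at most $C\theta$ in $L^q$. Since $\sqrt{m_i}\,\beta^C\theta\le C\Xi^Ce_i$ and $\gamma_i\le2m_i^{3/2}$, these errors satisfy \eqref{eq:R}.
\item Replace $\cG^{\gamma_i}$ by $\cG^{z_i^3}$, using \eqref{eq:gam}. Since $|\gamma_i-z_i^3|\le C(m_i+z_i^2)x_i$, we can charge this error to $R_i'$.
\item Replace the scaling factors by $(z_i,z_i^2)$. By \eqref{eq:scl} and Lemma \ref{l:diam}, we can charge this error to $R_i$.
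\end{enumerate}

By \eqref{eq:R} and H\"older's inequality, the conditional mean of $\dist_q$ is at most
\[
\Big(\sum_i\|R_i\|_q^q\Big)^{1/q}+\sum_i\E R_i'\le C\Xi^C\|x\|_{\ell^q}.
\]
Take expectations and use \eqref{eq:x}. \qed

\medskip
\noindent\textbf{Proof of Corollaries \ref{c:conv} and \ref{c:er}.} By Lemmas \ref{l:lim}(b) and \ref{l:diam}, the $\ell^q$ norms of $(\diam M_i)$ and $(\mass M_i)$ have finite mean. So \eqref{eq:scl} controls changes of normalization.

Under the hypotheses of Corollary \ref{c:conv}, we have $\eps_q\le(\max_i\bw_i)^{1-3/q}\to0$ and $\lambda_n\to\lambda\sigma_1\sigma_3^{-2/3}$. Also $\vM^n(\lambda)=\scl(n^{-1/3}/\delta,\ n^{-2/3}\|\vw\|_3/\delta)\vG^n$, and these two factors converge to those in the statement.

For the Erd\H os--R\'enyi graph, $\eps_q=n^{1/q-1/3}$, $\lambda_n=\lambda+O(n^{-1/3})$, and both factors are $1+O(n^{-1/3})$. This gives the upper bounds, because $\cD_\infty\le\cD_q$. The lower bounds are proved in Section \ref{s:low1}. \qed

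\section{Lower bounds: proof of Theorem \ref{t:main}(ii)}\label{s:low}

\subsection{The first bound}\label{s:low1}
H\"older's inequality gives $y\le(\mathsf N(y)+1)^{1-1/q}\,\Gamma(2y)$. By Lemma \ref{l:lim}(c), for small $y$ we have $\mathsf N(y)\ge cy^{-3}$ with probability as close to $1$ as we wish, if $c$ is small. In particular, $\sqrt{Z_{2n}}\ge cn^{-1/3}$ with probability at least $1/2$.

Given $Z_i\le1$, the space $M_i$ is a Brownian tree with probability at least $1/\Psi(1)$. So its conditional mean distance from the trivial space is at least $c\sqrt{Z_i}$. If $Z_i>1$, the mass gives the same bound. A graph on $n$ vertices has at most $n$ components. By Jensen's inequality, the indices $n<i\le2n$ alone give $\cD_q\ge cn^{1/q-1/3}$. This holds in any normalization of the graph, and also for $q=\infty$.

The same estimate shows that $\limsup_{y\to0}y^3\mathsf N(y)>0$ almost surely. Hence $\sum_iZ_i^{3/2}=\infty$ and, by conditional independence, $\sum_i(\diam M_i)^3=\infty$. So the restriction $q>3$ is necessary.

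\subsection{The second bound}
Take $\eps=\eps_q$ and put $\mathsf L=\log(1/\eps)$. The weights below $ch_0$ contribute at most $\eps^q/2$ to $\sum\bw_i^q$. So there is $x\in[ch_0,\eps]$ such that the set $\mathcal I=\{i:x\le\bw_i<2x\}$ satisfies
\[
|\mathcal I|\,x^q\ge c\eps^q/\mathsf L,\qquad|\mathcal I|\,x^3\le1 .
\]
Let $r_0=x/(A\mathsf L)$, where $A$ is a large constant, chosen last. If $r_0=O(\delta)$, then $h_0=O(\mathsf Ln^{-1/3})$ and the first bound suffices. So assume that $r_0/\delta$ is large.

\emph{There are many components of diameter about $r_0$.} Let $a=(c_1/r_0)^2$, with $c_1$ small. The mass explored up to level $a$ is $u_a-\delta a$. By the last part of Lemma \ref{l:state}, its mean is at least $\sqrt a/4$. By Proposition \ref{p:reg}(a), components of mass below $r_0^2$ contribute at most $Car_0$ to this mean, and those of mass above $C_4r_0^2$ contribute at most $C/(\sqrt{C_4}\,r_0)$. So the mean number of components with mass in $[r_0^2,C_4r_0^2]$ is at least $cr_0^{-3}$.

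By Lemma \ref{l:window}, the sum of their $s_\cC$ has mean at most $C/r_0$. We may therefore also require $s_\cC\le Cr_0^2$. Such a component is a $\vp$-tree with probability $1/\Phi\ge c$. In a $\vp$-tree, the height of a $\vp$-sample is at least $j$ with the probability that $j+1$ independent samples are distinct \cite{CP}. This is at least $1-j^2\sigma^2$.

By \eqref{eq:dict}, such a component thus has diameter at least $2r$ with probability at least $c$, where $r=c_2r_0\ge\delta$. By Proposition \ref{p:reg}(a) and the Paley--Zygmund inequality, with probability at least $c$ there are at least $cr_0^{-3}$ components with this mass and diameter. The same holds after a given vertex is deleted.

\emph{The vertices of $\mathcal I$ are hubs.} Fix $i\in\mathcal I$ and condition on the graph without $i$. Each of the above components is joined to $i$ by exactly one edge, independently, with probability at least $cxr_0^2$. It then contains a vertex whose distance from $i$ lies in $[r,2r]$. So with probability at least $c$,
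\begin{equation}\label{eq:hub}
\text{the component of $i$ contains $cA\mathsf L$ points with mutual distances in $[2r,4r]$.}
\end{equation}

By Proposition \ref{p:reg}(a), the mass attached to $i$ exceeds $C_5x^2$ with probability at most
\[
2x\,\E\sum_\cC m_\cC\big(1\wedge m_\cC/(C_5x^2)\big)\le C/\sqrt{C_5}.
\]
In the exploration started at $i$, the mean number of vertices of $\mathcal I$ arriving before time $2C_5x^2$ is at most $4C_5$. So we may add to \eqref{eq:hub} the requirement that the component contains at most $C$ vertices of $\mathcal I$. Consequently, with probability at least $c_3$, at least $c|\mathcal I|$ different components contain a configuration as in \eqref{eq:hub}. None of these constants depends on $A$.

\emph{The limit has no such hubs.} Let $H=2(W+r_W)$, which codes the trees underlying the $M_j$. Suppose that one of these trees contains $k$ points with mutual distances in $[r,10r]$. Choose times $t_1<\dots<t_k$ which code them, and let $y=\min_{[t_1,t_k]}H$. All $H(t_l)$ lie in $[y,y+10r]$. Between two consecutive times, $H$ crosses an interval $[u,u+r/8]\subset[y,y+10r]$, with $u$ a positive multiple of $r/8$. So one such interval is crossed upwards at least $k/160-2$ times while $H$ stays above $(u-11r)_+$.

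The drift of $W$ is bounded above. So from level $u$, the process $H$ reaches $(u-11r)_+$ before $u+r/8$ with probability at least $c$. With probability tending to $1$ as $r\to0$, there are at most $r^{-C}$ upcrossings of all these intervals before time $r^{-2}$, by the Brownian modulus of continuity. With probability tending to $1$ there are none later, since the drift at time $t\ge r^{-2}$ is below $-t/2$. A union bound gives $k\le C\log(1/r)\le C\mathsf L$, in all the trees simultaneously.

Since $\sum Z_j^3<\infty$, only finitely many $M_j$ have more than one identification. So, with probability at least $1-c_3/4$, each has at most $C_6$ of them. A ball of radius $5r$ in $M_j$ then lifts into at most $2C_6+1$ balls of radius $5r$ in the tree. Hence, with probability at least $1-c_3/2$, no $M_j$ contains $C\mathsf L$ points with mutual distances in $[r,5r]$.

Now choose $A$ large. On the last event, every component as in \eqref{eq:hub} is at distance at least $r/2$ from every $M_j$. Under any coupling, with probability at least $c_3/2$,
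\[
\dist_q\ge c|\mathcal I|^{1/q}r\ge c\,\eps\,\mathsf L^{-1-1/q}.
\]
This completes the proof of Theorem \ref{t:main}. \qed

\end{document}
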